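\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal graphs between closely spaced insulators]{Optimal gradient blow-up for minimal graphs between closely spaced insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient blow-up, minimal surface equation, insulated conductivity problem}
\subjclass{Primary: 35J93, 35B44, 35B50; Secondary: 35J25, 53A10.}

\begin{abstract}
We study the insulated conductivity problem for the minimal surface equation in a domain of $\R^n$ containing two convex inclusions at distance $\eps$. For $n=2$ we prove that the gradient grows like $\exp(c/\sqrt\eps)$ and we determine $c$. For $n\geq3$ we prove that the growth is polynomial. For two balls the optimal rate is $\eps^{-\sigma/2}$, where $\sigma(\sigma+n-2)=2$.
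\end{abstract}

\maketitle

\section{Introduction}

In a composite material, the field tends to concentrate in the thin layers of matrix that separate neighbouring inclusions. A basic question is how fast it can grow when the distance $\eps$ between two inclusions tends to zero.

For insulating inclusions $D^1_\eps,D^2_\eps$ in a linear medium $\Omega\subset\R^n$, the potential is harmonic in
\[
\Omega_\eps=\Omega\setminus\overline{D^1_\eps\cup D^2_\eps}
\]
and has zero normal derivative on the inclusions. For two discs the optimal blow-up rate of the gradient is $\eps^{-1/2}$ \cite{AKL}. Bao, Li and Yin \cite{BLY} proved that $\eps^{-1/2}$ is an upper bound for strictly convex inclusions in every dimension. For $n\geq3$ the exponent was lowered by Li and Yang \cite{LY} and by Weinkove \cite{W}, and its optimal value was found by Dong, Li and Yang \cite{DLY1,DLY2}.

The nonlinear insulated problem was studied by Dong, Yang and Zhu \cite{DYZ}. Among other results, they showed that the bound $\eps^{-1/2}$ holds for the $p$-Laplacian for all $p>1$ and $n\geq2$. We refer to \cite{DY} for a recent survey.

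These results do not cover the limiting case in which the energy has linear growth, so that the flux saturates. Its model is the minimal surface equation. The classical gradient estimates for the corresponding Neumann problem \cite{U,Ge,K} apply for each fixed $\eps$, but their constants degenerate with the width of the gap. Even the interior estimate is exponential in the ratio between height and radius \cite{F,BDM}. We know of no earlier determination of the blow-up rate, in any dimension.

The aim of this paper is to determine this rate. We consider
\begin{equation}\label{P}
\begin{cases}
\operatorname{div}\dfrac{\nabla u_\eps}{\sqrt{1+|\nabla u_\eps|^2}}=0&\text{in }\Omega_\eps,\\[2mm]
\partial_\nu u_\eps=0&\text{on }\partial D^1_\eps\cup\partial D^2_\eps,\\
u_\eps=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal to $\Omega_\eps$. Geometrically, the graph of $u_\eps$ is a soap film that meets two nearly touching vertical posts at a right angle.

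Throughout, $\Omega$ is a bounded smooth domain whose boundary has nonnegative mean curvature, and $\varphi$ is smooth. The inclusions are
\[
D^1_\eps=D^1+\tfrac\eps2e_n,\qquad D^2_\eps=D^2-\tfrac\eps2e_n ,
\]
where $D^1,D^2\Subset\Omega$ are smooth convex domains with positive principal curvatures that touch at the origin. We write $x=(x',x_n)$. For $|x'|\leq R_0$, the facing parts of their boundaries are
\[
\Gamma_1:\ x_n=\tfrac\eps2+f_1(x'),\qquad \Gamma_2:\ x_n=-\tfrac\eps2-f_2(x'),
\]
with $f_i(0)=0$ and $\nabla f_i(0)=0$. For $r\leq R_0$, the \emph{neck} of width $r$ is
\[
\NN(r)=\big\{|x'|<r,\ -\tfrac\eps2-f_2(x')<x_n<\tfrac\eps2+f_1(x')\big\}.
\]

In the plane the rate is expressed through the problem with $\eps=0$. That problem has a unique bounded solution $u_0$ which is smooth in $\overline{\Omega_0}\setminus\{0\}$. Two cusps of $\Omega_0$ meet at the origin, and $u_0$ has a limit $U^\pm$ at the tip of the cusp contained in $\{\pm x_1>0\}$. These facts are proved in Sections \ref{sec4} and \ref{sec5}. We set
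\[
J=|U^+-U^-|.
\]

\begin{theorem}\label{thm1}
Let $n=2$ and let $\kappa_1,\kappa_2$ be the curvatures of $\partial D^1,\partial D^2$ at the origin. Then
\[
\lim_{\eps\to0^+}\sqrt\eps\,\log\big(1+\|\nabla u_\eps\|_{L^\infty(\Omega_\eps)}\big)=\frac{\sqrt{\kappa_1+\kappa_2}}{2}\,J .
\]
\end{theorem}

The jump $J$ is positive in the simplest configuration of two discs (Remark \ref{remJ}). Thus no polynomial bound holds in the plane.

The behaviour for $n\geq3$ is different. Let $K_i$ be the largest eigenvalue of $D^2f_i(0)$ and let $\lambda$ be the smallest eigenvalue of $D^2(f_1+f_2)(0)$. Define $\vartheta\geq1$ and $\sigma>0$ by
\begin{equation}\label{sigma}
\vartheta=\frac{K_1+K_2}{\lambda},\qquad \sigma(\sigma+n-2)=2\vartheta .
\end{equation}
For two balls of arbitrary radii, $\vartheta=1$.

\begin{theorem}\label{thm2}
Let $n\geq3$. There is $\tau>0$, depending only on $n$, $D^1$ and $D^2$, such that for all small $\eps$
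\[
|\nabla u_\eps(x)|\leq C(\eps+|x'|^2)^{-\tau/2}\ \text{ in }\NN(R_0),\qquad |\nabla u_\eps|\leq C\ \text{ in }\Omega_\eps\setminus\NN(R_0),
\]
with $C$ independent of $\eps$. If $\vartheta<n$, one can take $\tau=\sigma$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $n\geq3$ and $\vartheta\geq1$, and write $x'=(x_1,y)$ with $y\in\R^{n-2}$. Let $\Omega=B_4(0)$, let $D^1,D^2$ be the ellipsoids
\[
\vartheta x_1^2+|y|^2+(x_n\mp1)^2<1,
\]
and let $\varphi=Lx_1$. There are $L_0,r_1>0$, depending only on $n$ and $\vartheta$, such that for $L\geq L_0$ and $\eps\leq r_1^2$
\[
\partial_1u_\eps(x)\geq(\eps+|y|^2)^{-\sigma/2}\qquad\text{for } x\in\NN(r_1)\text{ with }x_1=0 .
\]
\end{theorem}

The parameter $\vartheta$ of these ellipsoids is the one in \eqref{sigma}. Hence the exponent $\sigma$ in Theorem \ref{thm2} is optimal for every $\vartheta\in[1,n)$, with no loss. For two balls the rate is
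\[
\eps^{-\sigma/2},\qquad \sigma=\frac{\sqrt{(n-2)^2+8}-(n-2)}{2}.
\]
In $\R^3$ this is $\eps^{-1/2}$, whereas the linear rate of \cite{DLY1} is $\eps^{-(2-\sqrt2)/2}$. Since $\sigma\to\infty$ as $\vartheta\to\infty$, no single power of $\eps$ works for all strictly convex inclusions, in contrast with \cite{BLY,DYZ}. For $\vartheta\geq n$ we prove polynomial upper and lower bounds, but we do not show that they match.

The upper bounds come from a maximum principle for $\eta\sqrt{1+|\nabla u_\eps|^2}$, a quantity used by Korevaar \cite{K}. The main point is the choice of the weight $\eta$. A correction that is quadratic in $x_n$ absorbs the curvature of the inclusions, as in the arguments of \cite{W,DYZ}. For $n\geq3$ the cost of this correction is paid exactly by the $n-2$ remaining horizontal directions of the graph. For $n=2$ there is no such direction, and $\eta$ must grow exponentially with the height. The lower bounds come from comparing the coordinate $x_1$, which is harmonic on the graph, with suitable barriers. Separating the neck by a cut-off $P$-function, and expressing the leading order through the touching problem, are steps also taken for perfect conductors in \cite{CS}; for the latter see also \cite{GN}.

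Section \ref{sec2} contains notation and standard facts. The maximum principle and the weights are in Section \ref{sec3}, and Section \ref{sec4} deals with the region outside the neck. Theorem \ref{thm1} is proved in Section \ref{sec5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $u=u_\eps$ when no confusion can arise. The letters $C,c$ denote positive constants independent of $\eps$. We put
\[
h=\eps+f_1+f_2,\qquad \rho=(\eps+|x'|^2)^{1/2},
\]
so that $c\rho^2\leq h\leq C\rho^2$ and $|\nabla f_i|\leq C\rho$. We denote by $K(x)$ the largest principal curvature of an inclusion at a boundary point $x$.

\subsection{About minimal graphs}
Let $W=\sqrt{1+|\nabla u|^2}$ and $T=\nabla u/W$. Let $\Sigma\subset\R^{n+1}$ be the graph of $u$, with unit normal $N$ and second fundamental form $A$. We identify functions on $\Sigma$ with functions on $\Omega_\eps$.

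Since $\Sigma$ is minimal, for a function $\Psi$ on $\R^{n+1}$ we have
\begin{equation}\label{lap}
\Delta_\Sigma\Psi=\Delta\Psi-D^2\Psi(N,N).
\end{equation}
In particular $x_1,\dots,x_n$ and $u$ are harmonic on $\Sigma$. We also recall that
\begin{equation}\label{jacobi}
|\nabla_\Sigma u|^2=1-W^{-2},\qquad \Delta_\Sigma W^{-1}=-|A|^2W^{-1}.
\end{equation}
If $\eta$ depends only on $x$, then \eqref{lap} gives
\begin{equation}\label{trunc}
\Delta_\Sigma\eta=\Delta\eta-D^2\eta(T,T)\geq\mathcal P(D^2\eta),
\end{equation}
where
\[
\mathcal P(\mathcal M)=\min_{|\xi|\leq1}\big(\operatorname{tr}\mathcal M-\mathcal M\xi\cdot\xi\big).
\]
The function $\mathcal P$ is nondecreasing and Lipschitz on symmetric matrices. If $\mathcal M$ has a nonnegative eigenvalue, $\mathcal P(\mathcal M)$ is the sum of its $n-1$ smallest eigenvalues.

On the inclusions $\nabla u$ is tangential. Differentiating $\partial_\nu u=0$ in the direction $\nabla u$ gives $D^2u(\nu,\nabla u)\leq K|\nabla u|^2$. Therefore
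\begin{equation}\label{robin}
\partial_\nu\log W\leq K\qquad\text{on }\partial D^1_\eps\cup\partial D^2_\eps .
\end{equation}

\subsection{Existence and uniqueness}
The map $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ is strictly monotone. Testing the equation with $(v-u)_+$ thus gives the following comparison principle in a subdomain $G\subset\Omega_\eps$. If $v$ is a solution of the equation, $\partial_\nu v\leq0$ on the part of $\partial G$ lying on the inclusions, and $v\leq u$ on the rest of $\partial G$, then $v\leq u$ in $G$. In particular \eqref{P} has at most one solution, and
\[
|u|\leq M:=\max_{\partial\Omega}|\varphi| .
\]

The barriers of Jenkins and Serrin \cite{JS2}, \cite[Chapter 14]{GT} involve only $M$ and a collar of $\partial\Omega$. They give
\begin{equation}\label{outer}
W\leq C\qquad\text{on }\partial\Omega .
\end{equation}
For fixed $\eps>0$, a global gradient bound follows from the classical estimates for the Neumann problem, or from the proof of Lemma \ref{outside} with $\chi\equiv3$. The continuity method then provides a solution $u_\eps\in C^\infty(\overline{\Omega_\eps})$; see \cite{GT,L}.

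\section{Maximum principles}\label{sec3}

For an open set $G\subset\Omega_\eps$, let $\partial'G$ be the closure of $\partial G\cap(\Omega_\eps\cup\partial\Omega)$.

\begin{lemma}\label{max}
Let $\eta\in C^2(\overline G)$ and $W_0\geq0$. Suppose that
\begin{itemize}
\item[(i)] $\Delta_\Sigma\eta>0$ at the points of $G$ where $\eta>0$ and $W>W_0$;
\item[(ii)] $\partial_\nu\eta+K\eta<0$ at the points of $\partial G\setminus\partial'G$ where $\eta>0$.
\end{itemize}
Then
\[
\max_{\overline G}\eta W\leq\max\Big\{0,\ W_0\max_{\overline G}\eta,\ \max_{\partial'G}\eta W\Big\}.
\]
\end{lemma}

\begin{proof}
Otherwise $P=\eta W$ attains its maximum at a point of $\overline G\setminus\partial'G$ where $\eta>0$ and $W>W_0$. By \eqref{jacobi},
\[
\Delta_\Sigma P-2\nabla_\Sigma\log W\cdot\nabla_\Sigma P=W\big(\Delta_\Sigma\eta+|A|^2\eta\big),
\]
so (i) excludes an interior point. At a point of an inclusion we would have $\partial_\nu P\geq0$. But $\partial_\nu P\leq W(\partial_\nu\eta+K\eta)<0$ by \eqref{robin} and (ii).
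\end{proof}

The next lemma turns a function of $x'$ into a weight that satisfies (ii) in the neck.

\begin{lemma}\label{weight}
Let $g=g(x')>0$ be smooth, with $|D^jg|\leq C_1\rho^{-j}g$ for $j=1,2,3$. There are $R,C>0$, depending only on $C_1$ and the inclusions, such that for $\eps\leq R^2$ there is $\eta\in C^2(\overline{\NN(R)})$ with the following properties:
\begin{itemize}
\item[(a)] $g/2\leq\eta\leq2g$, \ $|\eta-g|\leq C\rho^2g$ \ and \ $|\nabla\eta-\nabla g|\leq Cg$;
\item[(b)] $\partial_\nu\eta+K\eta<0$ on $\Gamma_1\cup\Gamma_2$;
\item[(c)] $|D^2\eta-\mathcal M|\leq Cg/\rho$, where
\[
\mathcal M=\diag\Big(D^2g,\ \frac{\nabla h\cdot\nabla g-(K_1+K_2)g}{h}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_0$ such that $K(x)\leq K_i+C_0|x'|$ on $\Gamma_i$. Let $d_1=\frac\eps2+f_1-x_n$ and $d_2=x_n+\frac\eps2+f_2$. In the neck $d_i\geq0$ and $d_1+d_2=h$. Define
\[
B_i=\nabla f_i\cdot\nabla g-\big(K_i+(C_0+1)\rho\big)g,\qquad Z=\frac{B_1d_2^2+B_2d_1^2}{2h},\qquad \eta=g+Z .
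\]
We have $|D^jB_i|\leq C\rho^{-j}g$ for $j\leq2$. Denoting derivatives in $x'$ by a prime, we obtain
\[
|Z|\leq C\rho^2g,\quad |\nabla'Z|\leq C\rho g,\quad |Z_n|+|D'^2Z|\leq Cg,\quad |\nabla'Z_n|\leq Cg/\rho .
\]
Moreover $Z_{nn}=(B_1+B_2)/h$. This gives (a) and (c) for small $R$.

On $\Gamma_1$ we have $Z_n=B_1$, and on $\Gamma_2$ we have $Z_n=-B_2$. Hence on $\Gamma_i$
\[
\sqrt{1+|\nabla f_i|^2}\,\partial_\nu\eta=B_i-\nabla f_i\cdot(\nabla g+\nabla'Z)=-\big(K_i+(C_0+1)\rho\big)g+O(\rho^2g).
\]
It follows that $\partial_\nu\eta+K\eta\leq-\rho g+C\rho^2g$, which is negative for small $R$.
\end{proof}

The optimal weights for $n\geq3$ are built from the following profiles.

\begin{lemma}\label{profile}
Let $k\geq1$, $0<\tau<2$ and $a>0$. The equation
\begin{equation}\label{ode}
g''+\frac{k-1}{r}g'+\frac{2r}{a^2+r^2}g'=\frac{\tau(\tau+k)}{a^2+r^2}\,g
\end{equation}
has a solution $g_\tau$ that is a smooth, increasing and concave function of $q=r^2\geq0$. It satisfies
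\[
c(a^2+q)^{\tau/2}\leq g_\tau\leq C(a^2+q)^{\tau/2},\qquad |\partial_q^jg_\tau|\leq C_j(a^2+q)^{\tau/2-j},
\]
with constants independent of $a$.
\end{lemma}

\begin{proof}
By scaling we may take $a=1$. In the variable $q$, equation \eqref{ode} reads
\[
4q(1+q)g_{qq}+\big(2k+(2k+4)q\big)g_q=\tau(\tau+k)g .
\]
It is solved by the hypergeometric function $g_\tau={}_2F_1\big(-\frac\tau2,\frac{\tau+k}2;\frac k2;-q\big)$. The differentiation formula and Euler's integral give, with a positive constant $c_{k,\tau}$,
\[
\partial_qg_\tau=c_{k,\tau}\int_0^1t^{-\tau/2}(1-t)^{\frac{k+\tau}2-1}(1+qt)^{-1-\frac{k+\tau}2}\,dt .
\]
This function is positive, decreasing and comparable to $(1+q)^{\tau/2-1}$. Each further derivative produces a constant multiple of the factor $t/(1+qt)\leq1/(1+q)$. Since $g_\tau(0)=1$, the assertions follow.
\end{proof}

\section{Bounds for the gradient outside the neck}\label{sec4}

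\begin{lemma}\label{outside}
For every $r\in(0,R_0]$ there is $C(r)$, independent of $\eps$, such that $W\leq C(r)$ in $\overline{\Omega_\eps\setminus\NN(r)}$.
\end{lemma}

\begin{proof}
Let $G=\Omega_\eps\setminus\overline{\NN(r/2)}$. Take a cut-off function $\chi$ on $\overline G$ that equals $3$ outside $\NN(r)$ and vanishes on $\partial G\cap\partial\NN(r/2)\cap\{|x'|=r/2\}$. Take also a function $b$ of the distance from the inclusions such that $0\leq b\leq1$ and $\partial_\nu b\leq-1-\max|\nabla\chi|$ on the inclusions. In $G$ the gap has width at least $cr^2$, so the $C^2$ norms of $\chi$ and $b$ can be bounded independently of $\eps$. Set
\[
\omega=\chi+b-1+\frac{u-M}{2M+1},\qquad \eta=e^{\beta\omega}-1 .
\]
Then $\omega\leq0$ on the lateral boundary of $\NN(r/2)$, and $\omega\geq1$ outside $\NN(r)$. On the inclusions $\partial_\nu\omega\leq-1$, so condition (ii) of Lemma \ref{max} holds if $\beta\geq\max K$.

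By \eqref{lap}, $|\Delta_\Sigma\omega|\leq C$. The vertical component of $N$ is $1/W$, and hence
\[
|\nabla_\Sigma\omega|^2=|D\omega|^2-(D\omega\cdot N)^2\geq(2M+1)^{-2}-C/W .
\]
Since $\Delta_\Sigma\eta=\beta e^{\beta\omega}(\Delta_\Sigma\omega+\beta|\nabla_\Sigma\omega|^2)$, condition (i) holds if $W_0$ and $\beta$ are large. The conclusion follows from Lemma \ref{max} and \eqref{outer}.
\end{proof}

\begin{proposition}\label{limit}
Problem \eqref{P} with $\eps=0$ has a unique bounded solution $u_0\in C^\infty(\overline{\Omega_0}\setminus\{0\})$. As $\eps\to0^+$, $u_\eps\to u_0$ locally uniformly in $\Omega_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{outside}, the equation is uniformly elliptic outside each neck. The $C^{1,\alpha}$ and Schauder estimates up to the boundary \cite{GT,L} show that every sequence $u_{\eps_j}$, with $\eps_j\to0$, has a subsequence converging to a bounded solution of the limit problem.

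It remains to prove uniqueness. Let $u,\tilde u$ be two bounded solutions, with fluxes $T,\tilde T$. Let $\zeta$ vanish in $\NN(r)$ and equal $1$ outside $\NN(2r)$, with $|\nabla\zeta|\leq C/r$. Testing with $\zeta(u-\tilde u)$ and using $|T|,|\tilde T|<1$, we find
\[
\int_{\Omega_0}\zeta\,(T-\tilde T)\cdot\nabla(u-\tilde u)\leq C\int_{\Omega_0}|\nabla\zeta|\leq Cr^n .
\]
Letting $r\to0$ gives $\nabla u=\nabla\tilde u$, and so $u=\tilde u$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

In this section $n=2$ and $\kappa=\kappa_1+\kappa_2$. Since $\operatorname{div}T=0$ and $T\cdot\nu=0$ on $\Gamma_1\cup\Gamma_2$, the flux $F=\int T_1\,dx_2$ through a vertical section of the neck does not depend on the section. Evaluating it at $x_1=0$ gives
\begin{equation}\label{flux}
|F|\leq\eps .
\end{equation}
We first show that $u$ is almost constant on each side of the narrowest part of the neck.

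\begin{lemma}\label{osc}
For $2\sqrt\eps<r\leq R_0/8$, the oscillation of $u$ on each of the sets $\overline{\NN(R_0)}\cap\{2\sqrt\eps\leq\pm x_1\leq r\}$ is at most $Cr$, with $C$ independent of $r$ and $\eps$.
\end{lemma}

\begin{proof}
We treat $x_1>0$. All sets below are understood to be intersected with the neck.

Let $\sqrt\eps\leq s\leq R_0/4$. Let $\zeta(x_1)\geq0$ be supported in $(s/2,4s)$ and equal to $1$ on $[s,2s]$, with $|\zeta'|\leq C/s$. Testing the equation with $\zeta u$ gives $\int\zeta\,T\cdot\nabla u\leq Cs^2$. Since
\begin{equation}\label{elem}
|\nabla u|\leq T\cdot\nabla u+1,
\end{equation}
we obtain $\int_{\{s<x_1<2s\}}|\nabla u|\leq Cs^2$. Hence there is $t_s\in(s,2s)$ such that
\begin{equation}\label{good}
\osc_{\{x_1=t_s\}}u\leq Cs .
\end{equation}

Now let $s\leq R_0/8$ and $Q=\{t_s<x_1<t_{2s}\}$. Suppose that the ranges of $u$ on the two end sections of $Q$ are disjoint. Let $(m,m+\ell)$ be the interval between them, and put $\bar u=\min\{\max\{u,m\},m+\ell\}$. The function $\bar u$ is constant on each end section. By the divergence theorem, \eqref{flux} and \eqref{elem},
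\[
\int_Q|\nabla\bar u|\leq\int_QT\cdot\nabla\bar u+|Q|\leq\ell\eps+Cs^3 .
\]
The functions $f_i$ increase for $x_1>0$, so the horizontal segments that start on the left section remain in $Q$. Along each of them $\bar u$ changes by $\ell$. Thus $\int_Q|\nabla\bar u|\geq\ell h(t_s)\geq\ell(\eps+cs^2)$, and we conclude that $\ell\leq Cs$.

Together with \eqref{good} and the comparison principle, this yields $\osc_Qu\leq Cs$, whether or not the two ranges are disjoint. Summing over the values $s=2^j\sqrt\eps\leq r$ proves the lemma.
\end{proof}

By Proposition \ref{limit}, $u_0$ satisfies the same estimate on $\{0<\pm x_1\leq r\}$. Hence the limits $U^\pm$ exist. Using also the convergence of $u_\eps(\pm r,0)$, we get
\begin{equation}\label{sides}
\limsup_{\eps\to0^+}\ \sup_{\overline{\NN(r)}\cap\{\pm x_1\geq2\sqrt\eps\}}|u_\eps-U^\pm|\leq Cr .
\end{equation}
We set $t_0=(U^++U^-)/2$.

\begin{proposition}\label{up}
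We have $\displaystyle\limsup_{\eps\to0^+}\sqrt\eps\,\log\max_{\overline{\Omega_\eps}}W\leq\tfrac12\sqrt\kappa\,J$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and let $\mu^2=(1+\delta)\kappa/\eps$. Let $\psi$ be the weight given by Lemma \ref{weight} for $g\equiv1$. Since $K_1+K_2=\kappa$, $h\geq\eps$ and $\rho\geq\sqrt\eps$, we have
\[
\psi=1+O(\rho^2),\qquad|\nabla\psi|\leq C,\qquad\Delta_\Sigma\psi\geq-\kappa\eps^{-1}-C\eps^{-1/2}.
\]
Put $\eta=\psi\cosh(\mu(u-t_0))$. Since $\partial_\nu u=0$, $\eta$ satisfies condition (ii) of Lemma \ref{max}. As $u$ is harmonic on $\Sigma$, \eqref{jacobi} gives
\[
\frac{\Delta_\Sigma\eta}{\cosh(\mu(u-t_0))}\geq\mu^2(1-W^{-2})\psi-C\mu-\kappa\eps^{-1}-C\eps^{-1/2}.
\]
The right-hand side is positive in $\NN(r)$ if $W>W_0(\delta)$, $r\leq r(\delta)$ and $\eps$ is small. Lemmas \ref{max} and \ref{outside} then yield
\[
\max_{\overline{\NN(r)}}W\leq C(r,\delta)\exp\Big(\mu\max_{\overline{\NN(r)}}|u-t_0|\Big).
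\]
By the comparison principle, the maximum on the right is attained on $\{|x_1|=r\}$. By \eqref{sides} it is at most $J/2+Cr+o(1)$. We use Lemma \ref{outside} outside $\NN(r)$, and let first $\eps$, then $r$, then $\delta$ tend to zero.
\end{proof}

\begin{proposition}\label{low}
If $J>0$, then $\displaystyle\liminf_{\eps\to0^+}\sqrt\eps\,\log\max_{\overline{\Omega_\eps}}|\nabla u|\geq\tfrac12\sqrt\kappa\,J$.
\end{proposition}

\begin{proof}
We use the conjugate function of $u$, as in \cite{F,JS1}. Let $v$ be defined in the neck by $\nabla v=(-T_2,T_1)$ and $v=0$ on $\Gamma_2$. Then $v=F$ on $\Gamma_1$, $|\nabla v|<1$ and $|v|\leq h$. The functions $u$ and $v$ are conjugate harmonic on $\Sigma$: both are harmonic, and their gradients on $\Sigma$ are orthogonal and of equal length.

Fix $0<\delta<\min\{1,J/2\}$ and let $\mu^2=(1-\delta)\kappa/\eps$. In $G=\NN(\eps^{1/3})$ consider
\[
\Phi=\cosh\big(\mu(u-t_0)\big)\cos\big(\mu(v-\kappa_2F/\kappa)\big).
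\]
This function is harmonic on $\Sigma$. The argument of the cosine is $O(\eps^{1/6})$ in $G$, so the cosine is at least $1/2$ for small $\eps$. On $\Gamma_i$ we have $|v-\kappa_2F/\kappa|=\kappa_i|F|/\kappa$. By \eqref{flux}, for small $\eps$,
\[
|\partial_\nu\log\Phi|\leq\mu\tan(\mu\kappa_i\eps/\kappa)\leq(1-\delta/2)\kappa_i\qquad\text{on }\Gamma_i\cap\overline G .
\]

The coordinate $x_1$ is also harmonic on $\Sigma$, and on $\Gamma_i\cap\overline G$
\[
\partial_\nu x_1=-\frac{f_i'}{\sqrt{1+f_i'^2}}=-\big(\kappa_i+O(\eps^{1/3})\big)x_1 .
\]
Therefore the quotient $q=x_1/\Phi$ solves $\Delta_\Sigma q+2\nabla_\Sigma\log\Phi\cdot\nabla_\Sigma q=0$. On $\Gamma_1\cup\Gamma_2$ it satisfies $\partial_\nu q=-\beta q$ with $\beta>0$. By the maximum principle, $|q|$ attains its maximum on $\{|x_1|=\eps^{1/3}\}$.

By \eqref{sides}, $u$ converges uniformly to $U^\pm$ on the sections $x_1=\pm\eps^{1/3}$. So $|u-t_0|\geq J/2-\delta$ there for small $\eps$, and we obtain
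\begin{equation}\label{squeeze}
|x_1|\leq2\eps^{1/3}\,\frac{\cosh(\mu(u-t_0))}{\cosh(\mu(J/2-\delta))}\qquad\text{in }G .
\end{equation}
On the segment $\{x_2=0\}\cap G$, the function $u$ takes the two values $t_0$ and $t_0+1/\mu$. By \eqref{squeeze}, it does so at points whose distance is at most $Ce^{-\mu(J/2-\delta)}$. The mean value theorem gives
\[
\max|\partial_1u|\geq c\,\mu^{-1}e^{\mu(J/2-\delta)} .
\]
We conclude by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $W\leq1+|\nabla u|\leq2W$, the assertion follows from Propositions \ref{up} and \ref{low}. If $J=0$, the former suffices.
\end{proof}

\begin{remark}\label{remJ}
Let $\Omega=B_4(0)$, let $D^1,D^2$ be unit discs and let $\varphi=x_1$. By uniqueness, $u_\eps$ is odd in $x_1$. On the discs $\partial_\nu x_1=-x_1$, so comparison gives $u_\eps\geq x_1$ for $x_1>0$. The same inequality then holds for $u_0$.

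Fix $r<1$. In the cusp $\{0<x_1<r\}$, test the equation for $u_0$ with $\zeta\,(r-u_0)_+$, where $\zeta$ cuts off the tip as in Proposition \ref{limit}. This shows that $u_0\geq r$ in the cusp. Hence $J\geq2$, and
\[
\|\nabla u_\eps\|_{L^\infty(\Omega_\eps)}\geq\exp\big((\sqrt2-o(1))\,\eps^{-1/2}\big).
\]
\end{remark}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec6}

In this section $n\geq3$, $k=n-2$ and $r=|x'|$.

\begin{proof}[Proof of Theorem \ref{thm2}]
It is enough to find $g$ as in Lemma \ref{weight}, comparable to the required power of $\rho$, whose weight $\eta$ satisfies $\mathcal P(D^2\eta)>0$ in a neck $\NN(R)$ of fixed width. Indeed, \eqref{trunc} and Lemma \ref{max} with $W_0=0$ then give
\[
\eta W\leq\max_{\{r=R\}}\eta W\qquad\text{in }\NN(R),
\]
and Lemma \ref{outside} bounds both the right-hand side and the gradient outside $\NN(R)$.

\emph{General inclusions.} Take $g=\rho^\tau$ with $\tau\geq2$. All $n-1$ eigenvalues of $D^2g$ are at least $\tau\rho^{\tau-2}$. Since $x'\cdot\nabla h\geq0$, the last diagonal entry of $\mathcal M$ is at least $-C_2\rho^{\tau-2}$, with $C_2$ independent of $\tau$. Hence
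\[
\mathcal P(D^2\eta)\geq(k\tau-C_2)\rho^{\tau-2}-C(\tau)\rho^{\tau-1}.
\]
This is positive if we choose first $\tau$ large and then $R$ small.

\emph{The case $\vartheta<n$.} Now $\sigma<2$. Choose $\sigma'$ with $\sigma<\sigma'<\min\{2,\sigma+1\}$, and let $a^2=2\eps/\lambda$. Take $g=g_\sigma+g_{\sigma'}$, with the profiles of Lemma \ref{profile}. Then $g$ is comparable to $\rho^\sigma$ and satisfies the hypothesis of Lemma \ref{weight}.

The matrix $D^2g$ has the eigenvalue $g''$ once and the eigenvalue $g'/r>0$ with multiplicity $k$. To estimate the last entry of $\mathcal M$, we use
\[
x'\cdot\nabla h=2(h-\eps)+O(r^3),\qquad h\geq\tfrac\lambda2(a^2+r^2)(1-C\rho).
\]
These give
\begin{align*}
\frac{\nabla h\cdot\nabla g-(K_1+K_2)g}{h}
&=\frac{2g'}{r}-\frac{2\eps g'/r+\vartheta\lambda g}{h}+O\Big(\frac g\rho\Big)\\
&\geq\frac{2rg'-2\vartheta g}{a^2+r^2}-\frac{Cg}{\rho}.
\end{align*}
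Since $g$ is positive and concave in $r^2$, we have $g''\leq g'/r$ and $rg'\leq2g$. The second inequality and $\vartheta\geq1$ imply
\[
\frac{2rg'-2\vartheta g}{a^2+r^2}\leq\frac{g'}{r}.
\]
Thus $g'/r$ is the largest of the three quantities $g''$, $g'/r$ and $(2rg'-2\vartheta g)/(a^2+r^2)$. The monotonicity of $\mathcal P$, Lemma \ref{weight}(c), \eqref{ode} and \eqref{sigma} now yield
\begin{align*}
\mathcal P(D^2\eta)&\geq g''+\frac{k-1}{r}g'+\frac{2rg'-2\vartheta g}{a^2+r^2}-\frac{Cg}\rho\\
&=\frac{\sigma'(\sigma'+k)-2\vartheta}{a^2+r^2}\,g_{\sigma'}-\frac{Cg}\rho\ \geq\ c\rho^{\sigma'-2}-C\rho^{\sigma-1}.
\end{align*}
Since $\sigma'<\sigma+1$, this is positive in a neck of small fixed width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By uniqueness, $u$ is odd in $x_1$. With $q=\vartheta x_1^2+|y|^2$ we have $h=\eps+2(1-\sqrt{1-q})$. On $\Gamma_1\cup\Gamma_2$ we have $x_n=\pm h/2$, and $\nu$ is a positive multiple of
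\[
\tilde\nu=\big(-\vartheta x_1,\,-y,\,\pm\sqrt{1-q}\big).
\]
On the whole boundary of the ellipsoids, $\nu_1\leq0$ where $x_1>0$. The comparison principle therefore gives
\begin{equation}\label{lin}
u\geq Lx_1\qquad\text{for }x_1\geq0 .
\end{equation}
We assume $L\geq1$. Below, $c$ and $C$ depend only on $n$ and $\vartheta$.

\emph{Step 1: the barrier.} Let $z$ be the vertical coordinate in $\R^{n+1}$. Put
\[
s=\min\{\sigma,1\},\qquad\alpha=s/4,\qquad\gamma=s/10,\qquad\tau=\sigma+2\gamma .
\]
For $z\geq0$ define
\begin{gather*}
w=\eps+|y|^2+z^{2+2\alpha},\qquad m=zw^{\sigma/2},\qquad X=z\big(w^{\sigma/2}-w^{\tau/2}\big),\\
Y=\vartheta X-y\cdot\nabla_yX,\qquad S=\frac{Y-w^{2\gamma}m}{w},\qquad \widetilde X=X-x_n^2S,\qquad \Psi=x_1-\widetilde X .
\end{gather*}
We shall prove that $\Psi(x,u(x))\leq0$ in
\[
\mathcal O=\{x\in\NN(R_0):\ x_1>0,\ |y|<r_1,\ u<r_1\}.
\]
In $\overline{\mathcal O}$ we put $z=u(x)$. Then $w\leq3r_1^2$, so $w$ is as small as we wish once $r_1$ is small. By \eqref{lin},
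\begin{equation}\label{sizes}
0\leq x_1\leq z,\qquad z^2\leq w^{1-\alpha},\qquad z^{2\alpha}\leq w^{\alpha/2},\qquad|x_n|\leq Cw^{1-\alpha}.
\end{equation}
In particular $\overline{\mathcal O}$ does not reach $\{|x'|=R_0\}$.

Since $k\geq1$ and $\vartheta\geq1$, \eqref{sigma} implies $\sigma\leq\vartheta$. For small $w$, the function $w^{\sigma/2}-w^{\tau/2}$ is increasing in $w$. Using $|y|^2\leq w$, we get
\[
Y\geq z\big((\vartheta-\sigma)w^{\sigma/2}+(\tau-\vartheta)w^{\tau/2}\big)\geq cw^\gamma m .
\]
Consequently $0\leq S\leq Cm/w$ and $m/2\leq\widetilde X\leq m$.

Direct differentiation and \eqref{sizes} give the following bounds, in which $i,j$ denote directions of the variables $(y,x_n)$:
\begin{equation}\label{der}
\begin{gathered}
|\widetilde X_i|\leq Cmw^{-1/2},\qquad|\widetilde X_z|\leq Cw^{\sigma/2},\qquad|\widetilde X_{ij}|\leq Cm/w,\\
|\widetilde X_{iz}|\leq Cw^{(\sigma-1)/2},\qquad|\widetilde X_{zz}|\leq Cw^{\alpha/2}m/w,\\
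x_n^2\big(S+w^{1/2}|\nabla_yS|+w|D_y^2S|\big)\leq Cw^{1-2\alpha}m .
\end{gathered}
\end{equation}
For the bound on $\widetilde X_{zz}$, note that every term contains a derivative of $w$ in $z$, so that $|\widetilde X_{zz}|\leq Cz^{1+2\alpha}w^{\sigma/2-1}$.

On $\{x_1=0\}$ we have $z=0$ and $\Psi=0$. Where $|y|=r_1$ or $u=r_1$ we have $w\geq r_1^3$. There $\widetilde X\geq\frac12r_1^{3\sigma/2}u\geq x_1$ by \eqref{lin}, provided that
\[
L\geq L_0:=2r_1^{-3\sigma/2}.
\]
So a positive maximum of $\Psi(x,u(x))$ over $\overline{\mathcal O}$ can only be attained in $\mathcal O$ or on $\Gamma_1\cup\Gamma_2$, and at a point where $z>0$.

\emph{Step 2: there is no interior maximum.} Let $\beta=|y|^2/w\leq1$. For every exponent $t$,
\[
\frac2w\big(\vartheta-y\cdot\nabla_y\big)w^{t/2}-\Delta_yw^{t/2}=\big(2\vartheta-t(t+k)+t^2(1-\beta)\big)w^{t/2-1}.
\]
We apply this with $t=\sigma$ and $t=\tau$, and subtract. When $\tau^2w^\gamma\leq\sigma^2$, we obtain
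\[
\frac{2Y}w-\Delta_yX\geq\big(\tau(\tau+k)-2\vartheta\big)\,w^\gamma\,\frac mw .
\]
The constant in parentheses is positive. By \eqref{der},
\[
\Delta\Psi=2S-\Delta_yX+x_n^2\Delta_yS-\widetilde X_{zz}\geq\big(cw^\gamma-2w^{2\gamma}-Cw^{\alpha/2}\big)\frac mw .
\]
At an interior maximum, $N$ is parallel to $D\Psi=e_1-D\widetilde X$. Hence, by \eqref{der} and \eqref{sizes},
\[
|D^2\Psi(N,N)|\leq|D^2\widetilde X(D\widetilde X,D\widetilde X)|\leq C\Big(\frac{m^2}w+w^\sigma\Big)\frac mw\leq Cw^{\sigma-\alpha}\frac mw .
\]
Since $\gamma<\alpha/2<\sigma-\alpha$, formula \eqref{lap} gives $\Delta_\Sigma\Psi>0$ if $r_1$ is small. This is impossible at a maximum.

\emph{Step 3: there is no positive maximum on the inclusions.} At such a point $x_1>\widetilde X>0$. We use $\partial_\nu u=0$, $S\geq0$ and $\sqrt{1-q}\,h\leq\eps+q\leq w+\vartheta x_1^2$. They give
\begin{align*}
\partial_{\tilde\nu}\big[\Psi(x,u(x))\big]&=-\vartheta x_1+y\cdot\nabla_y\widetilde X+\sqrt{1-q}\,hS\\
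&\leq-\vartheta x_1(1-x_1S)+y\cdot\nabla_y\widetilde X+wS .
\end{align*}
By \eqref{sizes}, $x_1S\leq Cw^{\sigma/2-\alpha}\leq Cw^{s/4}$. We may therefore replace the first factor $x_1$ by $\widetilde X$. With \eqref{der}, the last expression is then at most
\[
-Y+wS+Cw^{s/4}m=\big(-w^{s/5}+Cw^{s/4}\big)m .
\]
This is negative if $r_1$ is small, which is impossible at a maximum.

\emph{Conclusion.} We have proved that in $\mathcal O$
\[
x_1\leq\widetilde X\leq u\,\big(\eps+|y|^2+u^{2+2\alpha}\big)^{\sigma/2}.
\]
Dividing by $x_1$ and letting $x_1\to0^+$, with $y$ and $x_n$ fixed, we obtain the assertion.
\end{proof}

\end{document}
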